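\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\M}{\mathcal M}
\newcommand{\Sg}{\mathcal S}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\step}[1]{\medskip\noindent{\sc #1}}

\title{HAMILTONICITY OF VERTEX-TRANSITIVE GRAPHS OF ORDER $kp$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k$ be any positive integer. We prove that every connected vertex-transitive graph of order $kp$ is hamiltonian, provided that $p$ is a sufficiently large prime and $(p-1)/2$ is coprime to $k$. For Cayley graphs it is enough that $p$ is large and $\gcd(k,p-1)\le 2$.
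\end{abstract}

\section{Introductory remarks}

Lov\'asz's question \cite{L}, whether every finite connected vertex-transitive graph has a Hamilton path, is open. So is the stronger conjecture, attributed to Thomassen, that only finitely many of these graphs lack a Hamilton cycle. A traditional test for both is the class of graphs of order $kp$, with $k$ fixed and $p$ a prime. It has been settled for $k=4$ by Kutnar and Maru\v si\v c \cite{KM}, for prime $k$ in \cite{DKM}, and for $k=6$ and $k=10$ in \cite{DZ,CLY}; see \cite{Z} for progress on order $2pq$ and \cite{MMM} for prime-power orders. For Cayley graphs, Morris and Wilk \cite{MW} reached all $k<48$ with the help of a computer. Results that do not restrict the order either give cycles of linear length \cite{MZ} or require large valency \cite{BDMP,CHM}.

The known proofs for order $kp$ rely on Hamilton cycles in quotient graphs of order $k$. For general $k$, finding such cycles is as hard as the original problem. We avoid them and obtain a result for every $k$.

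\begin{theorem}\label{main}
For every $k$ there is a $p_0$ such that, if $p>p_0$ is a prime and $(p-1)/2$ is coprime to $k$, then every connected vertex-transitive graph of order $kp$ is hamiltonian.
\end{theorem}

For each $k$ this covers a set of primes of positive density, including all large $p\equiv-1\pmod{2k}$. We know of no earlier result covering all vertex-transitive graphs of order $8p$, or of order $12p$, for infinitely many $p$. The main step has no arithmetic hypothesis.

\begin{theorem}\label{cover}
Fix $k$ and let $p$ be a sufficiently large prime. Let $X$ be a connected graph of order $kp$, let $G\le\Aut X$ be transitive, and let $N$ be normal in $G$. If $G$ induces on the set of $N$-orbits a regular cyclic group of order $p$ or a regular dihedral group of order $2p$, then $X$ is hamiltonian.
\end{theorem}

A group of order $kp$ with $p>k$ has a quotient $\ZZ_p\rtimes\ZZ_m$ with faithful action, where $m$ divides $\gcd(k,p-1)$. Hence we have the following.

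\begin{corollary}
For every $k$ and every sufficiently large prime $p$ with $\gcd(k,p-1)\le2$, all connected Cayley graphs of order $kp$ are hamiltonian.
\end{corollary}

We do not settle the remaining primes, for which the group may act on $\ZZ_p$ with order greater than $2$, and we do not compute $p_0$.

The strategy is to start from a $2$-factor with few cycles and to merge them inside a bounded window, through which they run as parallel strands. Section~\ref{pre} describes such reroutings by diagrams, as in the Brauer and Temperley--Lieb algebras. Section~\ref{act} reduces both theorems to covers of circulants and dihedrants. Sections~\ref{par} and~\ref{hon} treat the two possible shapes of the quotient. In the second shape the obvious $2$-factors may admit no local change at all, and a different one has to be built.

Several ideas are borrowed. All large primes are treated at once in an infinite cover, as in \cite{MW}. Lemma~\ref{orders} is Xuong's device of adding adjacent edges in pairs \cite{X}, and Lemma~\ref{hole} is a sliding puzzle in the spirit of Wilson \cite{W}. The walls of Section~\ref{hon} are the usual nonintersecting paths of lozenge tilings. Cubic Cayley graphs on dihedral groups, whose covers are our main difficulty, are hamiltonian by \cite{AZ}.

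\section{Preliminary observations}\label{pre}

Graphs are simple. We use the factorization theorems of K\"onig and Petersen, and the fact that a vertex-transitive graph of odd valency has a perfect matching. The second result below is extracted from \cite{LS} and depends on the classification of finite simple groups; it is not needed for Theorem~\ref{cover}.

\begin{proposition}[\cite{CHM}]\label{dense}
For every $\varepsilon>0$, every sufficiently large connected vertex-transitive graph of order $n$ and valency at least $\varepsilon n$ is hamiltonian.
\end{proposition}

\begin{proposition}[\cite{LS}]\label{simple}
Fix $k$ and let $p$ be large. A nonabelian simple primitive group of degree $mp$, $m\le k$, is an alternating group in its natural action, or $PSL(d,q)$ acting on points or on hyperplanes.
\end{proposition}

Let $W$ be a set of \emph{strands}, each $x\in W$ having a lower end $x^-$ and an upper end $x^+$. A \emph{pattern} is a perfect matching on the ends that contains $x^-x^+$ for all but finitely many $x$. Finitary permutations of $W$ are patterns. The product $PP'$ is formed by putting $P'$ on top of $P$, and is defined only if no closed curve arises. For a pair $e=\{x,y\}$, the pattern $E_e$ joins $x^-$ to $y^-$ and $x^+$ to $y^+$ and leaves the other strands alone. Then $E_e$ and $E_f$ commute if $e\cap f=\emptyset$, and $E_eE_fE_e=E_e$ if $|e\cap f|=1$.

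Let $\M$ be a set of patterns that contains the identity and is closed under defined products. Write $e\to f$ if some $P\in\M$ has $e$ as its only pair of joined lower ends and $f$ as its only pair of joined upper ends. If $e\to f$, $g\to h$ and $|f\cap g|=1$, then $e\to h$. If $e\to f$ and $|e\cap f|=1$, then all powers of $P$ are defined. They differ only by the powers of one finitary permutation, and one of them is $E_eE_f$.

Call $e$ and $f$ \emph{linked} if $|e\cap f|=1$, $e\to f$ and $f\to e$. Call $e$ \emph{exact} if $E_e\in\M$. A \emph{partner} of $e$ at $s\in e$ is a pair containing $s$ and linked to $e$, or $e$ itself if $e$ is exact. Composing arrows, we see that
\begin{equation}\label{partner}
\text{distinct pairs through $s$ with distinct partners at $s$ are linked.}
\end{equation}
We shall work with a connected graph $\Sg$ on $W$, whose edges are called \emph{sites}. Suppose that each site through $s$ has a site as a partner at $s$. If two of them are not linked, they have the same unique partner. It follows from (\ref{partner}) that
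\begin{equation}\label{star}
\text{the sites through $s$ are pairwise linked, or form a star under linking.}
\end{equation}

\begin{lemma}\label{pairs}
Suppose the sites are coloured with two colours so that differently coloured sites with a common strand are linked, and every strand on two or more sites sees both colours. Then $E_eE_f\in\M$ whenever $e$ and $f$ have different colours.
\end{lemma}

\begin{proof}
If $e$ and $g$ are linked, $|g\cap g'|=1$, and $f$ is disjoint from $e\cup g$, then
\begin{equation}\label{slide}
E_fE_e=(E_eE_g)(E_fE_{g'})(E_gE_e).
\end{equation}
Take a shortest chain $f=f_0,\dots,f_\ell=e$ of sites in which consecutive terms meet and differ in colour. Then $\ell$ is odd and $f_0$ is disjoint from $f_3,\dots,f_\ell$. The case $\ell=1$ is clear, and (\ref{slide}) reduces the others to a chain $f,g',g,e$. We are done by (\ref{slide}), or by its mirror image, unless in every such chain both $g$ and $g'$ join $e$ to $f$.

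In that case we may assume $e=bd$, $f=as$, $g'=ab$ and $g=sb$. Then $E_{g'}=(E_{g'}E_f)(E_gE_{g'})$ and $E_e=(E_eE_g)E_{g'}(E_gE_e)$ lie in $\M$. There is a site $g''$ through $s$ with the colour of $e$, and the chain $f,g'',g,e$ forces $g''=sd$. The triangle $g,g'',e$ shows in the same way that $g$, and then $f$, is exact.
\end{proof}

Now let $W$ be finite. A \emph{closure} is a perfect matching $\sigma$ on the ends; it records how the strands are joined outside a window. Its \emph{cycles} are those that it forms with the strands. Orient them, and call a site \emph{negative} if its two strands are traversed in the same direction. The closure is \emph{twisted} if every orientation has a negative site. Let $Q$ be the connected multigraph whose vertices are the cycles and whose edges are the sites.

\begin{lemma}\label{merge}
Let $\sigma$ have $\nu$ cycles, and suppose that $\nu$ is odd or $\sigma$ is twisted. Assume one of the following.
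\begin{enumerate}
\item[(i)] $E_eE_f\in\M$ for all distinct sites $e,f$.
\item[(ii)] The sites have two colours, $E_eE_f\in\M$ whenever $e,f$ differ in colour, and $2\rho+\lambda\ge\nu-1$ for each colour. Here $\rho$ is the size of a largest forest of that colour in $Q$, and $\lambda$ is the number of vertices of $Q$ with a negative loop of that colour.
\end{enumerate}
Then $P\cup\sigma$ is a single cycle for some $P\in\M$.
\end{lemma}

\begin{proof}
Inserting $E_e$ between two different cycles merges them. Inserting it between two strands of one cycle that run in the same direction leaves one cycle. So the product of the $E_e$, in any order, over any of the following sets gives a single cycle:
\begin{enumerate}
\item[(a)] a spanning tree of $Q$, together with negative loops at distinct vertices;
\item[(b)] a spanning tree and one edge that closes a cycle with an odd number of negative edges.
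\end{enumerate}
Sets of type (b) exist if $\sigma$ is twisted. So there is a suitable set of even size, which proves (i).

For (ii) we need a set with equally many sites of each colour. If $2\rho<\nu-1$ for some colour, take a spanning tree with $\rho$ edges of that colour and add $\nu-1-2\rho$ negative loops of that colour. Otherwise use the spanning trees if $\nu$ is odd, and the sets (b) if $\nu$ is even. These are the bases of a matroid (in the second case the lift matroid \cite{Za}). For each colour, some base has at least half of its elements in that colour. Exchanging one element at a time, we find a balanced base.
\end{proof}

Suppose that $\sigma$ is not twisted. Then $\Sg$ is bipartite. Direct one class of strands upwards and the other downwards; every edge of $\sigma$ then joins an exit to an entrance. Let $P$ be a pattern such that $\sigma$ joins the lower end of every strand disturbed by $P$ to an upper end. We can absorb $P$ into $\sigma$ and obtain a new closure. If an edge of $P$ joins two entrances or two exits, the new closure is twisted. Otherwise $P$ differs from the identity by a permutation of the exits, and the parity of $\nu$ changes if this permutation is odd.

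Call $P$ \emph{useful} if it makes the closure twisted or changes the parity of $\nu$. The following are useful:
\begin{itemize}
\item a transposition, or $E_e$ for a site $e$;
\item a pattern containing $x^-y^+$ for some site $xy$;
\item the pattern of a \emph{sparse cycle}, that is, of an alternating cycle that cuts each strand at most once and passes between strands along sites.
\end{itemize}
In the last case note that an even number of strands is cut.

\begin{lemma}\label{orders}
If three strands $x,y,z$ lie on one cycle, then at least one of $E_{xy}E_{yz}$ and $E_{yz}E_{xy}$ again gives one cycle.
\end{lemma}

\begin{proof}
The identity and the two products form a $1$-factorization of the $K_{3,3}$ with parts $\{x^-,y^+,z^-\}$ and $\{x^+,y^-,z^+\}$. Two perfect matchings on six points form one cycle exactly when they are disjoint. A perfect matching that meets two of the three factors also meets the third.
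\end{proof}

\section{Analysis with respect to the action of $\Aut X$}\label{act}

A connected graph of order $kp$ is \emph{layered} if its vertex set is partitioned into \emph{fibres} of equal size, either $A_z$ or $A_z$ and $B_z$ ($z\in\ZZ_p$), such that
\begin{itemize}
\item an automorphism $\tau$ of order $p$ adds $1$ to all subscripts;
\item the fibres induce isomorphic vertex-transitive graphs;
\item the bipartite graph between any two fibres is regular.
\end{itemize}
Edges from $A_z$ to $A_{z+t}$, or from $B_z$ to $B_{z+t}$, have \emph{inner offset} $\pm t$. Edges inside a fibre are \emph{horizontal}. Edges from $A_z$ to $B_{z+y}$ have \emph{cross offset} $y$. For $p>k$, the graphs of Theorem~\ref{cover} are layered with the $N$-orbits as fibres; we call them \emph{symmetric}.

\begin{proposition}\label{types}
Let $X$ be as in Theorem~\ref{main}, with $p$ large. Then one of the following holds:
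\begin{enumerate}
\item[(i)] $X$ has valency at least $p/2k$;
\item[(ii)] $X$ is symmetric;
\item[(iii)] $X$ is layered, with no nonzero inner offset and at least $\sqrt p/2k$ cross offsets.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $G=\Aut X$. If an element of order $p$ fixes a vertex, then by connectedness it moves a neighbour of some fixed vertex, and (i) holds. So assume $p^2\nmid|G|$. Let $N$ be the largest normal $p'$-subgroup of $G$, and let $T=S/N$ be a minimal normal subgroup of $G/N$. Then $T$ is simple, of order divisible by $p$.

\step{Case 1.} $|T|=p$. The centralizer of $T$ in $G/N$ is the direct product of $T$ and a $p'$-group, which is trivial by the choice of $N$. So $G/N=\ZZ_p\rtimes\ZZ_m$ with $m\mid p-1$. The stabilizer of an $N$-orbit in $G/N$ has order $s$ dividing $m$, and $m/s$ divides $\gcd(k,p-1)\le2$. If $m=s$, then $\ZZ_p$ is regular on the $N$-orbits. If $m=2s$, then $k$ is even, so $(p-1)/2$ and $s$ are odd, and the dihedral subgroup of order $2p$ is regular. Thus (ii) holds.

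\step{Case 2.} $T$ is nonabelian. Let $H$ be the stabilizer in $T$ of an $N$-orbit, and let $M\ge H$ be maximal in $T$. As $T$ does not embed in $S_k$, we have $p\mid[T:M]$ and $[M:H]\le k$. By Proposition~\ref{simple}, $M$ is the stabilizer of a point or a hyperplane. Every orbit of $H$ contains at least a fraction $1/k$ of an orbit of $M$. So $H$ fixes no other point or hyperplane, and each vertex of $X$ lies over a unique point or hyperplane. The vertices over a given one form a block for $G$.

An edge between vertices over two distinct points, two distinct hyperplanes, or a nonincident pair gives (i). So assume there is no such edge. By connectedness $T=PSL(d,q)$ with $d\ge3$, both points and hyperplanes occur, and edges between blocks join incident pairs. For large $p$, the subgroup $H$ contains the subgroup $SL(d-1,q)$ of $M$, since the latter has no proper subgroup of index at most $k$. Hence the stabilizer of a vertex over a point is transitive on the hyperplanes through that point, and dually. The bipartite graphs over incident pairs are therefore regular, of one common positive valency.

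An element $\tau\in S$ of order $p$ acts as an element of a Singer cycle $\langle\tau\rangle\times C$, where $|C|\le k$. Take as fibres the unions of blocks over the $C$-orbits. Since $C$ preserves incidence, $X$ is layered. Each point lies on at least $\sqrt{p/2}$ hyperplanes, so (iii) holds.
\end{proof}

Suppose that Theorem~\ref{main} or Theorem~\ref{cover} fails for some $k$. By Propositions~\ref{dense} and~\ref{types} there is a sequence of nonhamiltonian layered graphs $X$ with $p\to\infty$, all symmetric or all of type (iii). We fix such a sequence for the rest of the paper.

We may assume that each graph has boundedly many offsets. Indeed, the edges with one nonzero inner offset, or with two cross offsets, already span at most $k$ components, and at most $k$ further offsets connect these. In type (iii) we also keep three cross offsets $a,b,c$ such that $b-a$ and $c-a$ satisfy no nontrivial integer relation with coefficients below a bound tending to infinity.

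Identify the fibres by means of $\tau$. After passing to a subsequence, all the graphs have the same edges between fibres, apart from the values of the offsets. Moreover, each integer relation among the offsets holds either for all large $p$ or for none. The symbols of the offsets, subject to the relations that hold, generate a free abelian group $\LL$. Indexing the fibres by $\LL$ instead of $\ZZ_p$ gives an infinite graph that does not depend on $p$. Let $\tilde X$ be a component of it. Then $\tilde X$ covers $X$, and any given finite part of $\tilde X$ embeds in $X$ for large $p$. In the symmetric case $G$ lifts, so $\tilde X$ is vertex-transitive under automorphisms that act on the subscripts as translations or reflections.

\section{Analysis with respect to the quotient graph: parallel strands}\label{par}

In this section $X$ is symmetric, and either it has a nonzero inner offset or its cross offsets are collinear in $\LL\otimes\mathbb Q$.

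In the first case choose a nonzero inner offset $t$ such that no inner offset equals $jt$ with $|j|\ge2$. Call the edges of inner offset $\pm t$ \emph{steep}, and assign heights so that adding $t$ raises the height by $1$. In the second case write the cross offsets as $a+\theta(b-a)$ with $0\le\theta\le1$, where $a\neq b$ are themselves offsets. Call the edges of offsets $a$ and $b$ steep. Assign heights in $\tilde X$ so that a cross edge rises by $2\theta-1$ from its end in $A$ to its end in $B$.

The steep edges between two fibres form a regular bipartite graph, called a \emph{layer}. Choose perfect matchings in the layers, invariantly under $\tau$. They form a $2$-factor $F$ of $X$ with $\tau$-invariant cycles. It lifts to a family of infinite ascending paths in $\tilde X$, which are our strands. The successor of a vertex $v$ on its strand is denoted by $v^+$.

Let $\M$ consist of the patterns obtained by changing finitely many edges of $F$ in $\tilde X$, keeping all valencies equal to $2$ and creating no finite cycle. Some translation along the strands fixes each of them, so $\M$ is closed under defined products.

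A \emph{ring} is an $F$-alternating cycle in a layer. Switching $F$ on a ring rotates its strands. These rotations generate a group $\Gamma\subseteq\M$. Its orbits are the finite sets of strands in the components of the steep subgraph; we call them \emph{bundles}. The group $\Gamma$ acts independently on different bundles.

A \emph{system} is a permutation $\pi$ of the vertices of finitely many strands, periodic along them, such that $v$ and $\pi v$ are adjacent and lie on different strands. We require that $\pi$ is an involution or has no $2$-cycles, and that, after a shift of the heights on each strand, one of the following holds:
\begin{enumerate}
\item[(S1)] $\pi$ preserves heights;
\item[(S2)] $\pi$ raises all heights by $1$;
\item[(S3)] $\pi$ is an involution that changes heights by less than $1$ and sends consecutive vertices of a strand to different strands.
\end{enumerate}
Factorizing the regular graphs in and between the fibres, we see that every nonsteep edge lies in a system. This system is of kind (S3) in the collinear case when $\theta\ne\frac12$, and of kind (S1) otherwise. For (S3), note that the two ends of an $F$-edge are sent to strands whose $A$-vertices have different heights modulo $2$. If all layers have valency at least $2$, then every steep edge outside $F$ lies in a system of kind (S2).

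\begin{lemma}\label{system}
Call the pairs of strands joined by a system its sites. Each of them has, at each of its two strands, a partner that is a site of the system. If the sites form a bipartite graph, the system contains a sparse cycle.
\end{lemma}

\begin{proof}
Call the orbits of $u\mapsto(\pi u)^+$ \emph{tracks}. They ascend, and the two ends of a $\pi$-edge lie on different tracks. The $\pi$-edges joining two given tracks occur on both in the order of their mean heights.

Let $x=\{v,\pi v\}$. The tracks through $v^+$ and $(\pi v)^+$ are joined by the edge $\{\pi^{-1}v,v\}$. By periodicity they are joined by a next $\pi$-edge $\Pi x$. The map $\Pi$ is a bijection of the $\pi$-edges.

Change $F$ as follows. Add $x$ and delete the $F$-edges above its ends. Follow both tracks from $v^+$ and $(\pi v)^+$. At each vertex $u$ before $\Pi x$, add $\{u,\pi u\}$ and delete the $F$-edge above $\pi u$. Finally add $\Pi x$. All valencies are again $2$.

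Direct the remaining $F$-edges upwards, and direct each added $\{u,\pi u\}$ towards $u$. By the choice of $\Pi x$, no two added arcs are consecutive. So the height increases along directed paths over any two arcs, except that in (S2) it may stay the same. In (S2) each layer contains at most one added arc. Thus there is no directed cycle, and no directed path leads from $\Pi x$ back to $x$. The strands of $x$ are untouched below $x$, and those of $\Pi x$ are untouched above $\Pi x$. Identifying edges with their sites, we have $x\to\Pi x$.

The edge $x$ has two \emph{successors}, namely $\{v^+,\pi(v^+)\}$ and $\{\pi^{-1}((\pi v)^+),(\pi v)^+\}$. If they coincide, they form a $4$-cycle with $x$ and two $F$-edges. Then $x$ is exact and $\Pi x$ is its successor. Otherwise each successor shares exactly one strand with $x$, and between them they share both.

Merge each edge with its successor whenever the two successors coincide, and call the resulting classes \emph{runs}. Infinite runs are exact and may be discarded. Modulo a period, succession makes the runs into a finite digraph with all in- and outvalencies $2$, so it splits into two permutations. Also, $\Pi$ maps last edges of runs onto first edges of runs, so it too permutes the runs.

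Let $\iota$ be one of the two permutations, or the inverse of one. Following the orbit of a run $x$ under $\iota\Pi$ until it returns, we obtain $x\to\iota^{-1}x$. Hence every run is linked to both its successors. This proves the first claim.

For the second claim, in (S1) and (S2) repeatedly follow a $\pi$-edge forwards, an $F$-edge up, a $\pi$-edge backwards and an $F$-edge down. This permutes the vertices at the starting height, and by bipartiteness each orbit gives a sparse cycle.

In (S3) put $\delta=2\theta-1$, and let $q\geq1$ be least with $q(\delta-1)\in2\ZZ$. Follow $q$ edges of the system from $A$ to $B$, each followed by an $F$-edge. Since $|q\delta|<q$ and $q\delta\equiv q\pmod 2$, we can choose the directions of the $F$-edges so as to return to the starting fibre. This closed walk meets each of the $q$ ascending lines of fibres once. Any cycle in its lift is sparse.
\end{proof}

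Delete all nonsteep edges that lie inside a bundle. This keeps $X$ connected and symmetric.

\begin{lemma}\label{sites}
If a nonsteep edge remains, or all layers have valency at least $2$, then $X$ is hamiltonian for large $p$.
\end{lemma}

\begin{proof}
We define the sites in three cases.
\begin{enumerate}
\item[(A)] There are no rings. The sites are the pairs of strands joined by an edge.
\item[(B)] There are rings and nonsteep edges. The sites are the pairs of strands in adjacent bundles.
\item[(C)] All edges are steep. The sites are the $\Gamma$-images of the pairs joined by an edge.
\end{enumerate}
In each case $\Sg$ is connected and regular, and its sites are $\Gamma$-images of sites of systems. By Lemma~\ref{system}, (\ref{star}) holds at every strand, so the graph $\mathcal H$ on the sites defined by linking is connected. A walk of odd length from $e$ to $f$ in $\mathcal H$ gives $e\to f$. If $\Sg$ has valency $1$, there are two strands, forming an exact pair, and we are done. So let the valency be at least $2$.

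Choose a large finite set $W$ of strands that is connected in $\Sg$. We make it contain an odd cycle of $\Sg$ if there is one. We also make it contain, together with all their neighbours, a strand over each cycle of $F$ and the strands of the useful pattern chosen below. For large $p$ the rest of $F$ in $X$ is a closure $\sigma$ of $W$, and it joins upper ends to lower ends. It suffices to find $P\in\M$, acting only on $W$, that makes one cycle with $\sigma$.

\step{Case 1.} $\mathcal H$ is not bipartite. Then any two sites that meet are linked. We claim that $E_eE_f\in\M$ for all distinct sites. Take a shortest path in $\Sg$ with first edge $e$ and last edge $f$. If it has even length, colour it alternately and apply Lemma~\ref{pairs}.

Suppose it has odd length. If $\Sg$ is an odd cycle, go the other way round. Otherwise there is a third site $h$ at the inner end of $e$. If $h$ leaves the path, give $e$ and the next edge one colour, give $h$ the other, and continue alternately; Lemma~\ref{pairs} applies again. If $h$ does not leave the path, it closes a triangle. As in Lemma~\ref{pairs}, this gives an exact site, and exactness spreads along even walks in $\mathcal H$ to all sites. The claim follows.

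If $\sigma$ is untwisted and has an even number of cycles, first absorb the sparse cycle given by Lemma~\ref{system}. Then apply Lemma~\ref{merge}(i).

\step{Case 2.} $\mathcal H$ is bipartite. Its two classes give a colouring to which Lemma~\ref{pairs} applies. Each cycle of $\sigma$ meets a site of each colour, and every loop of $Q$ is negative. So $2\rho+\lambda\ge\nu$, and Lemma~\ref{merge}(ii) applies unless $\sigma$ is untwisted and $\nu$ is even.

In that event it is enough to find a useful pattern with at most one pair of joined lower ends. Indeed, once it is absorbed, all cycles but at most one still traverse all their strands in the same direction, so $2\rho+\lambda\ge\nu-1$. An exact site is such a pattern, so assume there is none. In (C) we may rotate a ring. In (A) and (B), by (\ref{star}), either $\Sg$ has valency $2$ or the sites through each strand $s$ form a star with a distinguished centre.

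\step{Subcase 2.1.} (B) holds. The stabilizer of $s$ in $\Gamma$ fixes no site through $s$, so there is no centre. Thus $\Sg$ has valency $2$, the bundles have two strands, and $\Gamma$ contains a transposition.

\step{Subcase 2.2.} (A) holds. The symmetries of $\tilde X$ now preserve $F$ and linking. Suppose $\{s,s^*\}$ is a centre, and take an edge $vu$ with $v\in s$ and $u\in s^*$. A symmetry taking $v$ to $v^+$ fixes $s$ and $s^*$, and it takes $u$ to $u^+$. This is clear if it is a translation along the strands. Otherwise we are in the collinear case and it reverses heights. If $vu$ rises by $\delta$, the image of $u$ is $1-2\delta$ higher than $u$ and is of the opposite type, which forces $\delta=0$. So $v,u,u^+,v^+$ is a $4$-cycle and the centre is exact, a contradiction.

Hence $\Sg$ has valency $2$. As no site is exact, the sites of any system form all of $\Sg$, which is an even cycle. The system is an involution, and it joins consecutive vertices of a strand to opposite sides. Together with $F$ it is embedded in a cylinder. The two tracks used in Lemma~\ref{system} wind round this cylinder in opposite directions and stop when they first meet, so they cross no strand twice. They do not stop at once, since there is no $4$-cycle. The resulting pattern therefore carries some strand to an adjacent one, and is useful.
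\end{proof}

\begin{lemma}\label{hole}
If all edges are steep and some layer has valency $1$, then $X$ is hamiltonian for large $p$.
\end{lemma}

\begin{proof}
We may assume that $X$ is not a cycle. Then layers of valency $1$, which we call \emph{cuts}, alternate with layers of valency at least $2$. From now on ``layer'' refers to the latter. Each layer is a union of components, and by symmetry all components have the same number of strands. If two of them share an edge of a cut, then the number of edges they share is a constant dividing this number.

If the components are hamiltonian, keep only a Hamilton cycle in each, and choose $F$ so that these cycles are the rings. Suppose in addition that consecutive rings have the same strands. Then a path can enter each ring at a vertex, traverse the whole ring, and leave at either neighbour of that vertex. The set of possible exits grows at each ring until it contains all of them. So the path can be closed to a Hamilton cycle of $X$. We exclude this case from now on.

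We omit one edge of every cut and call its position the \emph{hole}. The paths through the other edges are \emph{tokens}. If the hole arrives at a lower vertex $v$ of a layer, we use a perfect matching of the layer and one more edge $vu$, and the hole leaves from $u$. This \emph{crossing} permutes the tokens. A periodic sequence of crossings has finite order. So we may wait for a fixed number of layers without effect, and any crossing can be undone by further crossings.

Since $\tilde X$ is connected, the hole can reach every position. In particular, for large $p$ it can travel once round $X$ and close up. On the way we may insert any element of the group $\Delta$ of permutations of the tokens produced by closed sequences of crossings. We claim that $\Delta$ contains the alternating group.

Let $R$ be a ring with $m$ strands, next to the present cut. If the hole is not on $R$, crossing with $R$ switched and undoing the unswitched crossing rotates $R$. If the hole is on $R$, do the same, using edges of $R$ as the extra edges. The resulting move $g$ affects only $R$ and preserves the cyclic order of its $m-1$ tokens. It takes the hole to the next strand of $R$ and past two tokens. So $g^m=\gamma^2$, where $\gamma$ rotates the tokens by one place. Hence $g^2\gamma^{-2}$ moves the hole two steps along $R$ and displaces only the two tokens it passes. If $m$ is even, $\gamma$ is a power of $\gamma^2$, and the hole can likewise make a single step.

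Next we show that $\Delta$ contains an $m$-cycle $\gamma_*$, obtained by inserting one more token into $\gamma$. Suppose first that $R$ is not a whole component. By regularity there is an edge from a lower vertex of $R$ to an upper vertex outside $R$. Put the hole there, cross by this edge with $R$ switched, and undo the unswitched crossing. This gives $\gamma_*$.

If $R$ is a whole component, take a ring $R'$ on the other side of the cut that meets it. The two share at most $m/2$ strands, and at most $m/3$ if $m$ is odd. So a single or double step along $R'$ takes the hole off $R$ and brings just one token into $R$. Rotating $R$ and undoing the step gives $\gamma_*$.

Call a set of at least two tokens \emph{rich} if $\Delta$ contains its alternating group, or its transposition if it has two elements. Intersecting rich sets have a rich union. The support of $\gamma_*$ is rich, since for $m\ge3$ the product $\gamma^{-2}\gamma_*^2$ is a $3$-cycle on consecutive points of $\gamma_*$.

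Now take two rings through the hole. Either they share a token, or they share only the hole's strand. In the second case the move $g$ for one ring takes the hole off the other, and we obtain a $\gamma_*$ containing tokens of both. So all tokens that ever share a ring with the hole lie in one rich set. Moves along rings take the hole to every strand, so these are all the tokens. The claim is proved.

If $\Delta$ is the full symmetric group, we can make the tokens form one cycle. Otherwise some ring $R$ has $m\ge3$. Let the hole arrive at $v\in R$ and leave from a nonadjacent upper vertex $u\in R$, and use all edges of $R$ except the perfect matching of $R-u-v$. This pattern joins one pair of lower ends and one pair of upper ends. Multiplying on both sides by even permutations, and interchanging the two joined lower ends if necessary, we obtain any $E_e$. An even permutation reduces the number of cycles to at most two, and $E_e$ merges these.
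\end{proof}

\section{Analysis with respect to the quotient graph: the honeycomb}\label{hon}

\begin{proposition}\label{honey}
If $X$ has no nonzero inner offset and its cross offsets are not collinear in $\LL\otimes\mathbb Q$, then $X$ is hamiltonian for large $p$.
\end{proposition}

The proof occupies this section. Let the offsets $a,b$ be adjacent vertices of the convex hull of the cross offsets, and let $c$ be an offset off the line $ab$. Let $X_0$ consist of the horizontal edges and the edges of offsets $a,b,c$. Its components are $\tau$-invariant.

Draw the honeycomb $H$ on $\ZZ^2$. The vertices $(j,t)$ with fixed $t$ form a path, called \emph{row} $t$, and a \emph{rung} joins $(j,t)$ to $(j,t+1)$ when $j+t$ is even. Such vertices $(j,t)$ have type $A$, and their left, right and upper edges stand for $a$, $b$ and $c$. Fix $\tau$-invariant perfect matchings with these offsets.

A component $Z$ of $X_0$ then has the form $\tilde Z/\Lambda$. Here $\tilde Z$ is connected and is a periodic $w$-fold cover of $H$, with $w\le k$, to which horizontal edges and \emph{parallel} edges (the other edges of offsets $a,b,c$) have been added. There are finitely many possibilities for $\tilde Z$. The length of the shortest nonzero vector of the lattice $\Lambda$ tends to infinity with $p$.

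Split the edges outside $X_0$ into $\tau$-invariant perfect matchings. For each matching, of offset $y$ say, choose one $z$ and call its edges between $A_z$ and $B_{z+y}$ \emph{bridges}. The bridges connect the components of $X_0$. In each torus $H/\Lambda$ their ends lie over a bounded number of points of type $A$, called \emph{sinks}, and equally many of type $B$, called \emph{sources}.

If $y\in a+\ZZ(b-a)+\ZZ(c-a)$, each corresponding source is at bounded distance from a sink. By the choice of $a$ and $b$ it lies in a strictly higher row. We call these two points a \emph{close pair}. Choose the values $z$ so that all other distances between sinks and sources of either kind tend to infinity.

\step{Step 1. Walls and seams.}
A \emph{wall} is an ascending path in $H$ that uses rungs and row edges alternately. Its \emph{sign} in a row is $+$ if it steps right and $-$ if it steps left. Disjoint walls define a $2$-factor, consisting of their rungs and the row edges not on them. The walls cut each row into \emph{segments}.

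Number the walls from left to right. We also use \emph{seams}, numbered from left to right by $n\in\ZZ$ and kept at least three walls apart. The signs obey the following rule.
\begin{itemize}
\item During each pair of rows $t,t+1$ with $t\equiv n\pmod2$, seam $n$ occupies one wall. This wall has signs $++$ or $--$, as we please. Between such pairs of rows the seam may move to another wall.
\item The walls strictly between seams $n-1$ and $n$ are \emph{regular}. They have sign $+$ in the rows $t\equiv n\pmod 2$ and sign $-$ in the others.
\end{itemize}
Label the gaps between walls consecutively, giving the two gaps beside a seam the same label.

Follow the $2$-factor through a pair of rows of seam $n$. A path arriving on the rung of a regular wall passes to the next wall away from the seam and comes back. A path arriving on the seam's wall runs through the four segments beside it and leaves on the same wall. So at these times wall $i$ carries the label $i-n$, up to a constant, wherever the seam stands. Hence there are no finite cycles, and each label carries one ascending strand.

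A regular wall stays in its \emph{lane} of two columns. A visit of a seam moves it one lane in either direction. Reversing a single sign of a regular wall also moves it one lane. We call this a \emph{jump}; it joins the two adjacent strands below and above, as $E_e$ does.

\step{Step 2. A $2$-factor of $X$.}
Choose constants $d$, $u$, $r$ and $g_0$, each large compared with $k$, with the distances in close pairs, and with the preceding ones. Let $V$ be the covolume of $\Lambda$. For large $p$ there is a primitive vector $(J,T)\in\Lambda$ with
\[
T\text{ even},\qquad J/T\to0,\qquad g_0\le V/T\le2g_0 .
\]
To see this, take a reduced basis $v_1,v_2$ with $|v_1|\le|v_2|$, and write $(0,2V/3g_0)=\alpha v_1+\beta v_2$. Then $\beta=O(|v_1|)$. Replace $\beta$ by $\pm q$ or $\pm2q$, where $q$ is an odd prime, with error $o(|v_1|)$. Replace $\alpha$ by a nearby integer coprime to it. The parities can be chosen to make $T$ even, and the total error is $o(V)$.

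The lines through $\Lambda$ in the direction $(J,T)$ form one closed curve on the torus. Its consecutive passes are $V/T$ columns apart. Complete $(J,T)$ to a basis by $(J',T')$, and take $h\in\{1,2\}$ with $h\equiv T'\pmod2$. Adjust $r$ so that $\ell=r-h$ is odd.

Along the curve we run a \emph{sheaf} of $r$ walls, about $d$ lanes apart, with $h$ seams. The sign rule is $\Lambda$-invariant, since $T$ is even and $h\equiv T'$. There are $\ell$ labels in each pass. Each seam has a \emph{home} wall, far from the ends of the sheaf and from the other home. It normally stays there, alternating $++$ and $--$.

Within a bounded number of rows, visits of the seams can shift the walls by any bounded amounts that keep them in order and apart. Call this an \emph{event}. The only restriction is that no event takes place at the same time in an adjacent pass. To follow the curve we need one event in about every $T/|J|$ rows. Since $T/|J|\to\infty$ and $\Lambda$ has no short vectors, these events can be scheduled greedily, avoiding any bounded number of prescribed bounded regions.

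Assign each sink and source to the nearest pass, keeping close pairs together. There is a place $t_0$ on the curve such that, starting from $t_0$, no initial stretch contains more sources than sinks. We can choose $t_0$ far from all sinks and sources. Match each source with an earlier sink, matching close pairs with each other.

Reserve one wall for each matched pair. The reserved walls are taken well apart from each other, from the homes, from the right end of the sheaf and from its first $2u$ walls. Shift the sheaf so that the reserved wall runs into its sink. Omit this wall from there to its source, and shift the sheaf so that it restarts at the source. For a close pair no second shift is needed, because $d$ is large. At sinks and sources we use bridges in place of rungs.

After one circuit every wall can be brought back to its starting position, except that a home wall may be one lane off, for reasons of parity. We correct this by a jump, made while its seam is away.

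Lifting these configurations to all components of $X_0$ gives a $2$-factor of $X$. The \emph{zone} of $Z$ is a window at $t_0$, of large bounded height and free of events. It contains the labels $1,\dots,\ell$ of the sheaf and the first $u$ labels of the next pass, renamed $\ell+1,\dots,\ell+u$. Let $W$ be the set of its lifted strands.

Call a label \emph{special} if it lies beside a reserved wall or a home wall. Declare one more label, between $u+1$ and $2u-1$, special for later use. The number of strands with special labels is bounded independently of $u$, so we may assume it is at most $u-2$.

Strands with all other labels, and with the additional special one, run round the curve and return with the same label. From a jump, a sink or a source, the strands involved lead to the zone. So every cycle of the $2$-factor meets a zone, and every bridge lies on a cycle that meets the zones of both its ends. It therefore suffices to prove the following claim and apply it to the zones in turn.

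\medskip
\emph{Whatever has been done in the other zones, the zone of $Z$ can be rerouted so that all cycles meeting it become one.}

\step{Step 3. Reroutings in the zone.}
A \emph{motion} is a finite sequence of seam visits, and of switches along alternating cycles of parallel edges, that restores the configuration. We require that it does not touch the first few and the last few labels. Motions induce a group $\Gamma$ of label-preserving permutations of $W$.

By periodicity there is an $N$ such that any configuration can be held for $N$ rows with no effect on the strands. This remains true if, between two fixed walls, the lifts of a regular wall lie in different lanes.

Consider four consecutive regular walls in a row of sign $-$, and the three segments $x,y,z$ between them in one lift of this row. Let the lifted wall between $x$ and $y$ jump to the right, in this sheet only. The effect is $E_{xy}$, followed by the effect of an ordinary row in which that wall has already moved. After waiting $N-1$ more rows, the effect is $E_{xy}$ alone. Moving the wall between $y$ and $z$ as well gives $E_{xy}E_{yz}$ or $E_{yz}E_{xy}$, in whichever order we choose.

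Do this in all $w$ lifts of the row. Then pass to the next row, of sign $+$, and move the two walls back in the same way. Apart from the $2w$ products we have produced only a permutation, and we repeat the whole operation until this permutation is trivial. The same works if we start in a row of sign $+$.

Thus either product on $x,y,z$ can be realized, at the price of further products of this form, \emph{each of which may be taken in either order}. By Lemma~\ref{orders} these further products do no harm: once the strands of $W$ form one cycle, we can insert them one at a time and keep one cycle.

We may therefore argue with the set $\M$ generated by $\Gamma$, by the products just described at any stage of a motion, and by the patterns of Lemma~\ref{system} for horizontal edges. The latter are available because, while a configuration is held, the horizontal edges along the $w$ strands of one label split into systems of kind (S1).

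Call the labels $2,\dots,\ell+u-1$ \emph{inner}. A site is a pair of strands that, at some stage of a motion,
\begin{itemize}
\item occupy consecutive segments of a lifted row, with no seam within three walls; or
\item have the same inner label and are joined by a horizontal edge.
\end{itemize}
For each strand of label $1$ or $\ell+u$ we keep only one site. Since seams can be moved, every strand lies on a site with each neighbouring label.

Colour a site between labels $j$ and $j+1$ by the parity of $j$, and give horizontal sites the colour $0$. At a strand with an inner label, a site on the left has a partner on the right, and conversely. A horizontal site has a partner within the same label. By (\ref{partner}), differently coloured sites that meet are linked.

We check that $\Sg$ is connected. Consider its restriction to the inner labels. Every component contains a strand of label $2$, and $\Gamma$ fixes these strands, so every component is $\Gamma$-invariant. Mark each vertex of the zone with the component of its strand. To the left of the seams, consecutive segments form sites. So each lifted row there carries a single mark, namely that of its segment of label $2$, and this mark does not depend on the motion.

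Take a large box in this part of the zone. Each of its rungs lies on a wall during some motion. Each parallel edge joins two strands in one $\Gamma$-orbit, and each horizontal edge joins the strands of a site. So every edge of the lifted box joins equal marks. As $\tilde Z$ is connected and periodic, the lift of a large box is connected. Hence $\Sg$ is connected, and Lemma~\ref{pairs} applies.

\step{Step 4. Merging.}
Let $\sigma$ be the closure of $W$ in the present $2$-factor of $X$. It joins the upper ends of label $1$ to the lower ends of label $\ell+1$. If there are no horizontal edges, the classes of $\Sg$ are given by the parity of the label. Since $\ell$ is odd, $\sigma$ is then twisted.

Suppose there are horizontal edges, $\sigma$ is untwisted, and it has an even number of cycles. Then absorb a sparse cycle, given by Lemma~\ref{system}, on the additional special label. In all cases the closure is now twisted or has an odd number of cycles.

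Let $\nu$ be the number of cycles, and consider the components of $Q$ in one colour. A cycle with a nonspecial label contains no other label, apart from the copy $j+\ell$ of a label $j\le u$. It has neighbours in both colours, so it is not isolated. Hence at most $u-2$ components are single vertices.

Each of the labels $1,\dots,u$ appears twice in the zone, with opposite parities. So consecutive ones are joined in both colours, and some component has at least $u$ vertices. The number of components is therefore at most
\[
1+(u-2)+\frac{\nu-u-(u-2)}2=\frac\nu2 .
\]
Thus $\rho\ge\nu/2$ for both colours, and Lemma~\ref{merge}(ii) gives a single cycle.

There are only finitely many closures and configurations of the zone. So a bounded height suffices for all the reroutings, and this height is fixed before $p$. This proves the claim and Proposition~\ref{honey}.\hfill$\square$

\bigskip
\noindent{\bf Proof of Theorems~\ref{main} and~\ref{cover}.}
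Consider the sequence of nonhamiltonian graphs fixed in Section~\ref{act}. By Proposition~\ref{honey}, its members have a nonzero inner offset or collinear cross offsets. In particular they are not of type (iii), so they are symmetric. Lemmas~\ref{sites} and~\ref{hole} now show that they are hamiltonian for large $p$, a contradiction.\hfill$\square$

\end{document}
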